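\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inst}{\mathrm{inst}}
\newcommand{\lsum}{\sideset{}{'}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{S-duality and the $\mathrm{Sp}(1)$-connection of\\ instanton corrected q-map spaces}
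\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cort\'es and Tulli found a group of isometries common to all instanton corrected q-map spaces, and proved that for one value of the one-loop parameter the S-duality group $\SL(2,\Z)$ acts isometrically on every invariant open subset. We give a shorter proof of their theorem, which uses neither the twistor space nor Darboux coordinates. The $\mathrm{Sp}(1)$-connection determines the quaternionic K\"ahler metric, and we express it through a lattice sum whose terms are permuted by S-duality, up to a common gauge transformation. This takes the Poisson resummation of one scalar function and a short computation, which is given in full.
\end{abstract}

\tableofcontents

\section{Introduction}

The q-map turns a projective special real (PSR) manifold of dimension $n-1$ into a quaternionic K\"ahler (QK) manifold of dimension $4n+4$. For type IIB strings on a Calabi-Yau threefold it describes the classical hypermultiplet moduli space, on which S-duality gives an isometric action of $\SL(2,\R)$ \cite{BGHL,CT2}. Adding the perturbative corrections and the worldsheet, D(-1) and D1 instantons leads to the instanton corrected q-map spaces. That the subgroup $\SL(2,\Z)$ survives was understood in several steps:

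\begin{itemize}
\item Robles-Llana, Ro\v{c}ek, Saueressig, Theis and Vandoren \cite{RRSTV} obtained the corrections by summing a scalar potential over its modular images. The sum was Poisson resummed into its type IIA form in \cite{RSTV}. This potential does not involve $n+2$ of the coordinates, so it leaves open how S-duality acts on them.
\item Alexandrov and Saueressig \cite{AS} determined that action by finding the quantum corrected mirror map. They relate two systems of Darboux coordinates on the twistor space by a resummation and a contact transformation. Alexandrov and Pioline \cite{AP} shortened this derivation, still on the twistor space, by means of a modular invariant integration kernel.
\item Cort\'es and Tulli \cite{CT3} gave a mathematical proof for the metrics they had constructed in \cite{CT1}, and added the remaining universal isometries. They resum the holomorphic contact form, verify that the type IIB functions of \cite{AS} are Darboux coordinates, compute how these transform, and conclude that S-duality lifts to automorphisms of the twistor space.
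\end{itemize}

The purpose of this note is to prove the main theorem of \cite{CT3} directly on the QK manifold.

\subsection{Summary of main results}

An instanton corrected q-map space $(\tN,g)$ depends on a PSR manifold, on integers $\chi$ and $n_q$ for $q\in\Lambda^+=\Z_{\geq0}^n-\{0\}$, and on a one-loop parameter $c_\ell\in\R$ (Section \ref{setting}). Let $H_{2n+2}$ be the subgroup $\{\eta^0=0\}$ of the Heisenberg group with coordinates $(\eta^i,\widetilde\eta_i,\kappa)$, $i=0,\dots,n$, and let $H_{2n+2,D}\subset H_{2n+2}$ be the subgroup where $\eta^1,\dots,\eta^n$ are integers. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The following is \cite[Theorem 4.7]{CT3}.

\medskip
\noindent\textbf{Theorem \ref{main}:} Let $(\tN,g)$ be an instanton corrected q-map space, on its maximal domain.
\begin{itemize}
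\item For every $c_\ell$, the group $\langle T\rangle\ltimes(\Z^n\ltimes H_{2n+2,D})$ acts isometrically on $\tN$.
\item Let $c_\ell=\frac{\chi}{192\pi}$. Then $\langle S\rangle\ltimes(\Z^n\ltimes H_{2n+2,D})$ acts isometrically on some non-empty open set $\tN_S\subset\tN$, and $\SL(2,\Z)$ acts isometrically on each open subset of $\tN$ that it preserves. If it preserves $\tN$, then $\SL(2,\Z)\ltimes(\Z^n\ltimes H_{2n+2,D})$ acts isometrically on $\tN$.
\item If $n_q=0$ for all $q\in\Lambda^+$, these statements hold with $\R^n\ltimes H_{2n+2}$ in place of $\Z^n\ltimes H_{2n+2,D}$. If also $\chi=c_\ell=0$, then a connected Lie group of dimension $3n+6$ acts isometrically on $\tN$. It contains $\SL(2,\R)$, $\R^n\ltimes H_{2n+2}$ and the dilations.
\end{itemize}

The substantial part is S-duality, which we obtain in three steps:
\begin{itemize}
\item The construction of $g$ supplies a function $f$ and $1$-forms $\theta_1,\theta_2,\theta_3$. The connection with components $\theta_\mu/f$ determines $g$ (Lemma \ref{curvature}).
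\item All instanton terms in $f$ and $\theta_\mu$ are derivatives of one function $L$ (Lemma \ref{potential}), so only $L$ has to be resummed (Lemma \ref{poisson}).
\item In type IIB coordinates, $f$ and $\theta_\mu$ become lattice sums whose modular behaviour can be read off from the summands (Theorem \ref{series}).
\end{itemize}
The last step replaces both the verification of the Darboux coordinates and the computation of their transformation laws. The only external input, apart from textbook facts, is the construction of the metric (Theorem \ref{construction}). We take definitions from \cite{CT3} but none of its results, and we do not assume the tree-level theorem of \cite{CT2}.

\begin{remark}\leavevmode
\begin{itemize}
\item Several ingredients are known. Lemma \ref{curvature} is part of the HK/QK correspondence \cite{ACDM,Dy}. Potentials like $L$ come from the Legendre transform construction \cite{HKLR}. Lemma \ref{poisson}, with its limiting argument, is the resummation used in \cite{CT3}, following \cite{RSTV,AS}. The series for $f$ goes back to \cite{RRSTV}, and our gauge transformation is the rotation of the twistor fibre found in \cite[Section 3.1]{AP}. Section \ref{universal} follows the outline of \cite{CT3}, including the use of an $S$-fixed point. The forms $\theta_\mu$ are also resummed in \cite{CT3}, component by component. Their covariant expression in Theorem \ref{series} is, to our knowledge, new.
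\item The Darboux coordinates, the explicit inequalities for $\tN_S$ and the finite volume example of \cite{CT3} are not part of the theorem above, and we do not treat them.
\end{itemize}
\end{remark}

\subsection{Organization of topics}

\begin{itemize}
\item Section \ref{review} recalls the metric, introduces $L$ and gives a criterion for a map to be an isometry.
\item Section \ref{sduality} computes the connection of an instanton corrected q-map space and deduces S-duality.
\item Section \ref{universal} treats the other isometries and proves Theorem \ref{main}.
\end{itemize}

\section{Instanton corrected QK metrics and their \texorpdfstring{$\mathrm{Sp}(1)$}{Sp(1)}-connection}\label{review}

We use the normalizations of \cite{CT3}. Repeated indices are summed, with $i,j\in\{0,\dots,n\}$ and $a,b,c\in\{1,\dots,n\}$. The index $\mu\in\{1,2,3\}$ is read modulo $3$.

\subsection{QK metrics associated to a prepotential with mutually local BPS indices}

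Let $M\subset\{Z^0\neq0\}\subset\C^{n+1}$ be open and $\C^\times$-invariant, and let $\mathfrak F$ be holomorphic on $M$ and homogeneous of degree $2$. Write $Z_i$ and $\mathfrak F_{ij}$ for its first and second derivatives. We assume that
\begin{equation}\label{cask}
-\Im\mathfrak F_{ij}\ \text{ has signature }(1,n),\qquad r^2:=-\Im(Z_i\overline Z^i)>0 .
\end{equation}
On $M\times\R^{2n+2}\times\R$ we use the type IIA coordinates $(Z^i,\zeta^i,\tz_i,\sigma)$. The operators $\partial$, $\overline\partial$ and $\D^c=\I(\overline\partial-\partial)$ act on the $Z^i$ only, and
\[
\xi:=Z^i\partial_{Z^i}+\overline Z^i\partial_{\overline Z^i},\qquad V:=2\I\big(Z^i\partial_{Z^i}-\overline Z^i\partial_{\overline Z^i}\big).
\]
For $\gamma=(q_0,\dots,q_n)\in\Z^{n+1}$ put $Z_\gamma=q_iZ^i$ and $\zeta_\gamma=-q_i\zeta^i$. The BPS indices form an even function $\Omega:\Z^{n+1}-\{0\}\to\Z$. We require, locally uniformly on $M$, that $|Z_\gamma|/|\gamma|$ be bounded away from $0$ on the support of $\Omega$, and that $\sum|\Omega(\gamma)|e^{-\epsilon|Z_\gamma|}$ converge for each $\epsilon>0$. In terms of the modified Bessel functions $K_0$ and $K_1=-K_0'$, set
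\begin{align*}
V_\gamma&=\frac1{2\pi}\sum_{m>0}e^{2\pi\I m\zeta_\gamma}K_0(2\pi m|Z_\gamma|),&
\varkappa_{\gamma,m}&=|Z_\gamma|K_1(2\pi m|Z_\gamma|)\Big(\frac{\D Z_\gamma}{Z_\gamma}-\frac{\D\overline Z_\gamma}{\overline Z_\gamma}\Big),\\
A_\gamma&=-\frac1{4\pi}\sum_{m>0}e^{2\pi\I m\zeta_\gamma}\varkappa_{\gamma,m},&
\eta_\gamma&=\frac{\I}{8\pi^2}\sum_{m>0}\frac{e^{2\pi\I m\zeta_\gamma}}{m}\varkappa_{\gamma,m}.
\end{align*}
Given $c_\ell\in\R$, define
\begin{align*}
\mathcal T_{ij}&=-\Im\mathfrak F_{ij}-\textstyle\sum_\gamma\Omega(\gamma)q_iq_jV_\gamma,\\
\mathcal W_i&=\D\tz_i-\mathfrak F_{ij}\D\zeta^j-\textstyle\sum_\gamma\Omega(\gamma)q_i(A_\gamma-\I V_\gamma\D\zeta_\gamma),\\
f&=2\pi\big(r^2-8c_\ell-\textstyle\sum_\gamma\Omega(\gamma)\eta_\gamma(V)\big),\\
\theta_3&=\pi(\D\sigma+\tz_i\D\zeta^i-\zeta^i\D\tz_i)+\tfrac\pi2\D^cr^2-2\pi\textstyle\sum_\gamma\Omega(\gamma)\eta_\gamma,
\end{align*}
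and the real forms
\[
\omega_1+\I\omega_2=2\pi\,\D Z^i\wedge\mathcal W_i,\quad \omega_3=\D\theta_3,\quad
\theta_0=-\tfrac12\D f,\quad\theta_1=\tfrac12\iota_V\omega_2,\quad\theta_2=-\tfrac12\iota_V\omega_1 .
\]

\begin{theorem}[{\cite[Theorems 3.13, 4.10, 5.4 and Lemma 4.7]{CT1}}]\label{construction}
On the set $N\subset M\times\R^{2n+2}$ where $(\mathcal T_{ij})$ has an inverse $(\mathcal T^{ij})$, the metric
\begin{equation}\label{gN}
g_N=2\pi\big(\mathcal T_{ij}\D Z^i\D\overline Z^j+\mathcal T^{ij}\mathcal W_i\overline{\mathcal W}_j\big)
\end{equation}
is pseudo-hyperk\"ahler, with K\"ahler forms $\omega_\mu=g_N(I_\mu\cdot,\cdot)$, $I_1I_2=I_3$, and $\iota_V\omega_3=-\D f$. Put $f_3=f-\frac12g_N(V,V)$ and
\[
\tN=\{Z^0\in\R_{>0},\ f\neq0,\ f_3\neq0,\ g_N(V,V)\neq0\}\subset N\times\R .
\]
Then
\begin{equation}\label{g}
g=-\frac1f\Big(g_N+\frac2{f_3}\big(\theta_3-\tfrac12\iota_Vg_N\big)^2-\frac2f\big(\theta_0^2+\theta_1^2+\theta_2^2+\theta_3^2\big)\Big)\Big|_{\tN}
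\end{equation}
is a pseudo-QK metric. It is positive definite where $\mathcal T_{ij}$ has signature $(1,n)$ and $f>0>f_3$.
\end{theorem}

\begin{remark}
In parts of \cite{CT3} one also requires $r^2>8c_\ell$, or that $\mathcal T_{ij}$ be invertible for all values of $\zeta^i$. These conditions are preserved by the maps in Proposition \ref{shifts} and hold at the points in Lemma \ref{fixed}. Our proofs therefore apply unchanged if they are added to the definition of $\tN$.
\end{remark}

\subsection{A potential for the instanton terms}

Consider the real, $V$-invariant function
\begin{equation}\label{L}
L:=\frac1{8\pi^3}\sum_\gamma\Omega(\gamma)\sum_{m>0}\frac{e^{2\pi\I m\zeta_\gamma}}{m^2}K_0(2\pi m|Z_\gamma|),
\end{equation}
and write $L_i=\partial_{\zeta^i}L$ and $L_{ij}=\partial_{\zeta^i}\partial_{\zeta^j}L$. It is convenient to rescale:
\[
\varphi:=\frac f{4\pi},\qquad(\vartheta_1,\vartheta_2,\vartheta_3):=\frac1{2\pi}(\theta_1,\theta_2,-\theta_3),\qquad\Theta:=\vartheta_3+\I\vartheta_1 .
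\]

\begin{lemma}\label{potential}
We have $\omega_\mu=\D\theta_\mu$, $\ \mathcal T_{ij}=-\Im\mathfrak F_{ij}+L_{ij}$, $\ \mathcal W_i(V)=2\xi L_i$, and
\begin{equation}\label{IIA}
\begin{split}
\varphi&=\tfrac12r^2-\xi L-4c_\ell,\\
\vartheta_1+\I\vartheta_2&=Z^i\D(\tz_i+\I L_i)-Z_i\D\zeta^i,\\
\vartheta_3&=-\tfrac12(\D\sigma+\tz_i\D\zeta^i-\zeta^i\D\tz_i)+\D^c(L-\tfrac14r^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\D^cK_0(2\pi m|Z_\gamma|)=\pi\I m\,\varkappa_{\gamma,m}$, termwise differentiation gives
\[
\textstyle\sum\Omega(\gamma)\eta_\gamma=\D^cL,\qquad\sum\Omega(\gamma)q_iA_\gamma=-\D^cL_i,\qquad\sum\Omega(\gamma)q_iq_jV_\gamma=-L_{ij}.
\]
As $\iota_V\D^c=2\xi$ on functions, this yields $\mathcal T_{ij}$, $\mathcal W_i(V)$, $\varphi$ and $\vartheta_3$. It also gives
$\mathcal W_i=\D(\tz_i+\I L_i)-\mathfrak F_{ij}\D\zeta^j-2\I\,\partial L_i$. Each summand of $\D Z^i\wedge\partial L_i$ is a multiple of $\D Z_\gamma\wedge\D Z_\gamma=0$, so
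\[
\omega_1+\I\omega_2=2\pi\big(\D Z^i\wedge\D(\tz_i+\I L_i)-\D Z_i\wedge\D\zeta^i\big).
\]
Contracting with $-\frac\I2V$ gives $\theta_1+\I\theta_2$, and the differential of the result is again $\omega_1+\I\omega_2$.
\end{proof}

\subsection{Recovering the metric from the connection}

The forms $\theta_\mu/f$ define an $\mathrm{Sp}(1)$-connection on $\tN$, with curvature
\[
R_\mu:=\D(\theta_\mu/f)-2f^{-2}\,\theta_{\mu+1}\wedge\theta_{\mu+2}.
\]

\begin{lemma}[cf.\ \cite{ACDM,Dy}]\label{curvature}
There are endomorphisms $I'_\mu$ of $T\tN$ satisfying the quaternion relations such that $R_\mu=-g(I'_\mu\cdot,\cdot)$.
\end{lemma}

\begin{proof}
Let $e_0=\frac12\iota_Vg_N$ and $e_\mu=\frac12\iota_V\omega_\mu$, so that $(e_1,e_2,e_3)=(-\theta_2,\theta_1,\theta_0)$. For a $1$-form $e$ put
\[
\mathsf g[e]=e^2+e_1^2+e_2^2+e_3^2,\qquad\mathsf w_\mu[e]=e\wedge e_\mu+e_{\mu+1}\wedge e_{\mu+2}.
\]
Let $\check g$ and $\check\omega_\mu$ be the components of $g_N$ and $\omega_\mu$ along $\mathcal E=\{V,I_1V,I_2V,I_3V\}^\perp$. With $a=4/g_N(V,V)$ we have $g_N=\check g+a\,\mathsf g[e_0]$ and $\omega_\mu=\check\omega_\mu+a\,\mathsf w_\mu[e_0]$. Put $a'=2/f$. Then $a\neq a'$ and $2/f_3=aa'/(a-a')$. For $e=(ae_0-a'\theta_3)/(a-a')$, equation \eqref{g} and $\D\theta_\mu=\omega_\mu$ give
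\begin{align*}
-fg&=g_N-a'\mathsf g[\theta_3]+\tfrac{aa'}{a-a'}(\theta_3-e_0)^2=\check g+(a-a')\,\mathsf g[e],\\
fR_\mu&=\omega_\mu-a'\mathsf w_\mu[\theta_3]=\check\omega_\mu+(a-a')\,\mathsf w_\mu[e].
\end{align*}
At each point, the right-hand sides are the pull-back of a pseudo-hyper-Hermitian structure on $\mathcal E\oplus\R^4$, under the linear map formed by the projection to $\mathcal E$ and by $(e,e_1,e_2,e_3)$. This map is injective on $T\tN$ because $g$ is non-degenerate, so it is an isomorphism.
\end{proof}

\begin{corollary}\label{criterion}
A diffeomorphism $\Psi$ between open subsets of $\tN$ is an isometry if, for some smooth $\C^\times$-valued function $J$,
\begin{equation}\label{law}
\Psi^*\varphi=\frac{\varphi}{|J|},\qquad\Psi^*\Theta=\frac\Theta J,\qquad\Psi^*\vartheta_2=\frac{\vartheta_2+\varphi\,\D\arg J}{|J|}.
\end{equation}
\end{corollary}

\begin{proof}
In the rescaled variables,
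\[
2(\I R_1-R_3)=\D\Big(\frac\Theta\varphi\Big)+\I\,\frac{\vartheta_2}\varphi\wedge\frac\Theta\varphi,\qquad
2R_2=\D\Big(\frac{\vartheta_2}\varphi\Big)+\frac\I2\,\frac\Theta\varphi\wedge\frac{\overline\Theta}\varphi .
\]
By \eqref{law}, $\Psi^*$ multiplies $\Theta/\varphi$ by $e^{-\I\arg J}$ and adds $\D\arg J$ to $\vartheta_2/\varphi$. Hence it fixes $R_2$ and rotates the pair $(R_1,R_3)$. Regard bilinear forms as maps $T\tN\to T^*\tN$. Then Lemma \ref{curvature} gives $g=-R_1R_2^{-1}R_3$. The same formula holds for the rotated triple, since rotations preserve the quaternion relations. Therefore $\Psi^*g=g$.
\end{proof}

\section{S-duality on instanton corrected q-map spaces}\label{sduality}

We first specify the data and the S-duality action, following \cite{AS,CT3}. We then compute $\varphi$, $\Theta$ and $\vartheta_2$ in type IIB coordinates and check \eqref{law}.

\subsection{Setting}\label{setting}

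Let $n\geq1$, let $k=(k_{abc})$ be a real symmetric trilinear form, and put $h(t)=\frac16k(t,t,t)$. A PSR manifold is an open subset $\mathcal H$ of $\{h=1\}\subset\R^n$ on whose tangent spaces $\partial^2h$ is negative definite. Thus $\partial^2h$ has signature $(1,n-1)$ on the open cone $\R_{>0}\cdot\mathcal H$. Fix integers $\chi$ and $n_q$ for $q\in\Lambda^+$, and put $n_0:=-\chi/2$. As in \cite{CT3}, we assume that the cone
\[
U=\{t\in\R_{>0}\cdot\mathcal H\mid q\cdot t>0\text{ for all }q\in\Lambda^+\text{ with }n_q\neq0\}
\]
is open and non-empty, and that $\sum|n_q|e^{-\epsilon q\cdot t}$ converges locally uniformly on $U$ for each $\epsilon>0$. For $z^a=Z^a/Z^0=b^a+\I t^a$ with $t\in U$, define
\begin{equation}\label{data}
\begin{gathered}
\mathfrak F=(Z^0)^2F(z),\qquad F=F^{\cl}+F^{\mathrm{ws}},\qquad F^{\cl}=-h(z),\\
F^{\mathrm{ws}}=-\frac1{(2\pi\I)^3}\sum_{q\in\Lambda^+\cup\{0\}}n_q\,\mathrm{Li}_3(e^{2\pi\I q\cdot z}),\\
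\Omega(q_0,\pm q)=n_q\quad(q\in\Lambda^+,\ q_0\in\Z),\qquad\Omega(q_0,0)=2n_0\quad(q_0\neq0),
\end{gathered}
\end{equation}
and $\Omega=0$ otherwise. Let $M$ be the set where $Z^0\neq0$, $t\in U$ and \eqref{cask} holds.

Since $U$ is open, locally on $U$ there is an $\epsilon>0$ with $q\cdot t\geq\epsilon|q|$ whenever $n_q\neq0$. This gives the conditions required of $\Omega$. It also shows that the $q\neq0$ parts of all series below converge locally normally, together with their derivatives.

\begin{definition}
The manifold $(\tN,g)$ that Theorem \ref{construction} associates to \eqref{data} and $c_\ell$ is called an instanton corrected q-map space.
\end{definition}

\subsection{The mirror map and the S-duality action}

Let $\mathcal N$ be the manifold with the type IIB coordinates $(\tau,b^a,t^a,c^a,c_a,c_0,\psi)$. Here $\tau=\tau_1+\I\tau_2$ lies in the upper half-plane, $t\in U$, and the other coordinates are arbitrary real numbers. We write $c=(c^a)$ and $\zeta=(\zeta^a)$. A matrix $A\in\SL(2,\R)$ acts on $\mathcal N$ by
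\begin{equation}\label{action}
\begin{gathered}
\tau\mapsto\frac{A_{11}\tau+A_{12}}{J},\qquad t\mapsto|J|\,t,\qquad c_a\mapsto c_a,\qquad\text{where }J:=A_{21}\tau+A_{22},\\
\begin{pmatrix}c^a\\b^a\end{pmatrix}\mapsto A\begin{pmatrix}c^a\\b^a\end{pmatrix},\qquad
\begin{pmatrix}c_0\\\psi\end{pmatrix}\mapsto\begin{pmatrix}A_{22}&-A_{21}\\-A_{12}&A_{11}\end{pmatrix}\begin{pmatrix}c_0\\\psi\end{pmatrix}.
\end{gathered}
\end{equation}
To $q\in\Lambda^+\cup\{0\}$ and $(m,p)\in\Z^2-\{0\}$ we attach the following functions, omitting the labels:
\begin{equation}\label{modes}
\begin{gathered}
\lambda=m\tau+p=\ell e^{\I\alpha}\quad(\ell>0),\qquad x=\cos\alpha,\qquad y=\sin\alpha,\\
s=2\pi\ell\,q\cdot t,\qquad\beta=2\pi q\cdot(mc+pb),\qquad E=e^{-s-\I\beta}.
\end{gathered}
\end{equation}
We also abbreviate
\[
\lsum\ :=\ \frac1{16\pi^3}\sum_{q\in\Lambda^+\cup\{0\}}n_q\sum_{(m,p)\in\Z^2-\{0\}},
\]
and indicate restrictions of the range by subscripts.

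\begin{definition}[\cite{AS}, {\cite[Section 3.2]{CT3}}]
The quantum corrected mirror map is given by $Z^0=\tau_2$, $\ z=b+\I t$, $\ \zeta^0=\tau_1$, $\ \zeta=\tau_1b-c$ and
\begin{equation}\label{mirror}
\begin{gathered}
\tz_a=c_a-\tfrac12k_{abc}b^b\zeta^c+\tz_a^{\inst},\qquad\tz_0=c_0+\tfrac16k(b,b,\zeta)+\tz_0^{\inst},\\
\sigma=-2\psi-\zeta^ic_i+\tfrac16k(b,c,\zeta)+\sigma^{\inst},
\end{gathered}
\end{equation}
where the real functions $\tz_i^{\inst}$ and $\sigma^{\inst}$ are defined by
\begin{equation}\label{mirrorinst}
\begin{gathered}
\tz_a^{\inst}=\lsum_{q\neq0,\,m\neq0}\frac{2\pi q_axE}{m\ell},\qquad
\tz_0^{\inst}+b^a\tz_a^{\inst}=\lsum_{q\neq0,\,m\neq0}\frac{\I(x^2+s)E}{m\ell^2},\\
\tfrac12(\sigma^{\inst}-\zeta^i\tz_i^{\inst})=\lsum_{q\neq0,\,m\neq0}\frac{\I(2x-x^3)E}{m^2\ell}\ -\lsum_{m=0}\frac{\I x\tau_2^2sE}{2\ell^3}.
\end{gathered}
\end{equation}
Omitting $\tz_i^{\inst}$ and $\sigma^{\inst}$ gives the classical mirror map.
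\end{definition}

In \cite{CT3} the relation $Z^0=\tau_2$ is written in terms of the coordinate $\rho=r^2/8-c_\ell$. The corrections \eqref{mirrorinst} depend only on $(\tau,b,t,c)$, so the mirror map is a diffeomorphism from $\mathcal N$ onto $\{Z^0\in\R_{>0},\ t\in U\}\times\R^{2n+3}$. We use it to regard $\tN$ as an open subset of $\mathcal N$.

\subsection{The connection in type IIB coordinates}

We need the $1$-forms
\[
\varpi^a=\tau\D b^a-\D c^a,\qquad\nu_a=k_{abc}(c^b\D b^c-b^b\D c^c),\qquad
\Xi=\D\psi+\tau\D c_0+(\tau b^a-c^a)(\D c_a+\tfrac16\nu_a),
\]
and, for each $(q,m,p)$,
\begin{equation}\label{blocks}
\begin{gathered}
\phi=\frac{\tau_2E}\ell\,(1+s)\frac{\tau_2}{\ell^2},\qquad
Y=\frac{\tau_2E}\ell\;\I\,\D\Big(\frac{s\tau_2}{\ell^2}\Big),\\
X=\frac{\tau_2E}\ell\Big((2+s)\Re\frac{\D\tau}{\lambda^2}-2\pi\I\Re\frac{q\cdot\varpi}\lambda\Big).
\end{gathered}
\end{equation}

\begin{theorem}\label{series}
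On an instanton corrected q-map space,
\begin{equation}\label{mainformula}
\begin{split}
\varphi&=2\tau_2^2h(t)+\lsum\phi\ +4\Big(\frac\chi{192\pi}-c_\ell\Big),\\
\Theta&=\Xi-\tfrac\I2\tau_2\,k(t,t,\varpi)+\lsum e^{\I\alpha}(X+Y),\\
\vartheta_2&=\tau_2t^a(\D c_a+\tfrac12\nu_a)+\tau_2h(t)\D\tau_1+\lsum(X-\phi\,\D\alpha).
\end{split}
\end{equation}
\end{theorem}

The terms with $q=0$ are $O(\ell^{-3})$, so these series converge absolutely. The proof is given in Section \ref{proofsec}.

\subsubsection{Preliminary lemmas}

From now on $\partial_{\tau_1},\partial_{\tau_2},\partial_{b^a},\partial_{t^a},\partial_{c^a}$ refer to the type IIB coordinates. Put $F_a=\partial F/\partial z^a$, $\varpi_1=\Re\varpi$, and
\begin{align*}
u&=\tz_0+b^a\tz_a,& w&=\tfrac12(\sigma-\zeta^i\tz_i),\\
\varphi_F&=\tau_2^2(t^a\Re F_a-\Im F),&\Phi&=(2F-\I t^aF_a)\D\tau_1+F_a\varpi_1^a .
\end{align*}

\begin{lemma}\label{linear}
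On $\tN$ we have
\begin{equation}\label{lin}
\begin{split}
\varphi+4c_\ell&=\varphi_F-\tau_2\partial_{\tau_2}L,\\
\vartheta_1/\tau_2&=\D(u-t^aL_a)-\tz_a\D b^a+L_a\D t^a-\Re\Phi,\\
\vartheta_2/\tau_2&=\D(\partial_{\tau_1}L+t^a\tz_a)-L_a\D b^a-\tz_a\D t^a-\Im\Phi,\\
\vartheta_3&=-\D w-u\,\D\tau_1-\tz_a\varpi_1^a+\D^c(L-\tfrac12\varphi_F),
\end{split}
\end{equation}
where $L_a=-\partial_{c^a}L$ and $\D^c=\D t^a\,(\partial_{b^a}+\tau_1\partial_{c^a})-\D b^a\,\partial_{t^a}$.
\end{lemma}

\begin{proof}
From $Z_a=\tau_2F_a$, $\ Z_0=\tau_2(2F-z^aF_a)$ and $\D\zeta=\varpi_1+b\,\D\tau_1$ we get $r^2=2\varphi_F$, $\ Z_i\D\zeta^i=\tau_2\Phi$ and $\tz_i\D\zeta^i=u\,\D\tau_1+\tz_a\varpi_1^a$. The chain rule gives $\xi L=\tau_2\partial_{\tau_2}L$, $\ L_a=-\partial_{c^a}L$ and $L_0+b^aL_a=\partial_{\tau_1}L$. Hence
\[
Z^i\D(\tz_i+\I L_i)=\tau_2\,\D\big(u+\I\partial_{\tau_1}L+\I t^a(\tz_a+\I L_a)\big)-\tau_2(\tz_a+\I L_a)\D z^a .
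\]
In the holomorphic coordinates $(Z^0,z^a)$, the functions $L$ and $r^2$ do not depend on $\arg Z^0$, which vanishes on $\tN$. So only the $z^a$ contribute to $\D^c$, and differentiating at fixed $\zeta^i$ gives the stated operator. Now substitute in \eqref{IIA}.
\end{proof}

\begin{lemma}\label{poisson}
We have
\[
\D L=-\frac\chi{48\pi}\,\D\log\tau_2+\lsum_{m\neq0}\D\Big(\frac E{m^2\ell}\Big).
\]
The series converges locally normally, together with its derivatives.
\end{lemma}

\begin{proof}
Pairing $\gamma$ with $-\gamma$ in \eqref{L} gives
\[
L=\frac1{8\pi^3}\sum_{q\in\Lambda^+\cup\{0\}}n_q\sum_{m\neq0}\frac1{m^2}\sum_{q_0}e^{2\pi\I m(q_0\tau_1+q\cdot\zeta)}K_0\big(2\pi|m|\tau_2|q_0+q\cdot z|\big),
\]
where $q_0=0$ is omitted if $q=0$. Let $b'\in\R$ and $t'>0$. In $K_0(\varrho)=\frac12\int_\R e^{-\varrho\cosh v}\D v$, shift the contour by $\I\arg(t'+\I b')$ and then substitute $|m|\tau_2\sinh v=m\tau_1+p$. This gives
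\begin{align*}
K_0\big(2\pi|m|\tau_2|b'+\I t'|\big)&=\frac12\int_\R e^{-2\pi|m|\tau_2(t'\cosh v+\I b'\sinh v)}\,\D v\\
&=\int_\R\frac{e^{-2\pi\ell t'-2\pi\I b'(m\tau_1+p)}}{2\ell}\,\D p .
\end{align*}
Take $b'+\I t'=q_0+q\cdot z$ with $q\neq0$. Then the summand of the inner sum in $L$ equals $\int_\R e^{-2\pi\I q_0p}\frac E{2\ell}\D p$. Since $E/\ell$ is a Schwartz function of $p$, Poisson summation yields
\begin{equation}\label{PS}
\sum_{q_0\in\Z}e^{2\pi\I m(q_0\tau_1+q\cdot\zeta)}K_0\big(2\pi|m|\tau_2|q_0+q\cdot z|\big)=\sum_{p\in\Z}\frac E{2\ell}.
\end{equation}

For $q=0$, use \eqref{PS} with $(q\cdot b,q\cdot c,q\cdot t)$ replaced by $(0,0,\epsilon)$. Move the term $q_0=0$ to the right, differentiate in $\tau$, and let $\epsilon\to0$. The terms $\D(e^{-s}/\ell)=-(1+s)e^{-s}\D\ell/\ell^2$ are dominated by $|m|/\ell^2$, and $-\varrho K_0'(\varrho)\to1$ as $\varrho\to0$. Therefore
\[
\D\sum_{q_0\neq0}e^{2\pi\I mq_0\tau_1}K_0(2\pi|mq_0|\tau_2)=\sum_{p\in\Z}\D\Big(\frac1{2\ell}\Big)+\D\log\tau_2 .
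\]
Now sum over $m$, using $\frac{n_0}{8\pi^3}\sum_{m\neq0}m^{-2}=-\frac\chi{48\pi}$. As $|m|\leq\ell/\tau_2$, each derivative of positive order of $1/(m^2\ell)$ is locally $O(|m|^{-1}\ell^{-2})$. This is summable because $\sum_p\ell^{-2}=O(|m|^{-1})$.
\end{proof}

\subsubsection{Proof of Theorem \ref{series}}\label{proofsec}

\begin{proof}
The right-hand sides of \eqref{lin} are additive in $(F,L,\tz_a,u,w)$, and contain $L$ and $w$ only through their differentials. So we may insert the summands of \eqref{data}, \eqref{mirror}, \eqref{mirrorinst} and Lemma \ref{poisson} separately, allowing complex values for $L,\tz_a,u,w$. The term $-\frac\chi{48\pi}\log\tau_2$ of $L$ only adds $\frac\chi{48\pi}$ to $\varphi$, which accounts for the constant in \eqref{mainformula}. After treating the classical terms, we show that each $(q,m,p)$ contributes
\begin{equation}\label{claim}
(\varphi,\vartheta_1,\vartheta_2,\vartheta_3)=\big(\phi,\ \ yY-\I xX,\ \ X-\phi\,\D\alpha,\ \ xY+\I yX\big).
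\end{equation}
This suffices, since then $\vartheta_3+\I\vartheta_1=e^{\I\alpha}(X+Y)$.

\medskip
\emph{The classical terms.} Here $F=F^{\cl}$, $L=0$, and by \eqref{mirror}
\[
\tz_a=c_a-\tfrac12k_{abc}b^b\zeta^c,\qquad u=c_0+b^ac_a-\tfrac13k(b,b,\zeta),\qquad w=-\psi-\zeta^ic_i+\tfrac16k(b,\zeta,\zeta).
\]
We have $\varphi_F=2\tau_2^2h(t)$ and
\begin{align*}
-\Re\Phi&=\tfrac13k(b,b,b)\D\tau_1+\tfrac12k(b,b,\varpi_1)-\tfrac12k(t,t,\varpi_1),\\
-\Im\Phi&=\big(\tfrac12k(b,b,t)+h(t)\big)\D\tau_1+k(b,t,\varpi_1).
\end{align*}
Using $\D\zeta=\varpi_1+b\,\D\tau_1$ and $\nu_a=k_{abc}(b^b\varpi_1^c-\zeta^b\D b^c)$, equation \eqref{lin} becomes
\begin{align*}
\vartheta_1/\tau_2&=\D c_0+b^a(\D c_a+\tfrac16\nu_a)-\tfrac12k(t,t,\varpi_1),\\
\vartheta_2/\tau_2&=t^a(\D c_a+\tfrac12\nu_a)+h(t)\D\tau_1,\\
\vartheta_3&=\D\psi+\tau_1\D c_0+\zeta^a(\D c_a+\tfrac16\nu_a)+\tfrac12\tau_2^2k(t,t,\D b).
\end{align*}
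These are the terms in front of the sums in \eqref{mainformula}.

\medskip
\emph{The terms with $m=0$.} Here $\ell=|p|$, $x=\operatorname{sign}p$, $y=0$ and $\D\alpha=0$. The input consists of
\[
F=F^{\mathrm{ws}}=\lsum_{m=0,\,p<0}\frac{-2\I E}{\ell^3},\qquad w=-\lsum_{m=0}\frac{\I x\tau_2^2sE}{2\ell^3},
\]
where $E=e^{2\pi\I\ell q\cdot z}$ for $p<0$. Replacing $p$ by $-p$ conjugates $E$ and $X$. Hence
\[
\varphi_F=\lsum_{m=0}\phi,\qquad\vartheta_1+\I\vartheta_2=-\tau_2\Phi=\lsum_{m=0,\,p<0}2\I X ,
\]
and the real and imaginary parts of the last sum are $\sum'_{m=0}(-\I xX)$ and $\sum'_{m=0}X$. Finally, $\D^c\phi=-\I x\tau_2^2\ell^{-3}(E\,\D s-s\,\D E)$, so each term contributes to $\vartheta_3$ the form
\[
\frac{\I x}{2\ell^3}\Big(\D(\tau_2^2sE)+\tau_2^2(E\,\D s-s\,\D E)\Big)=\frac{\I x\tau_2E}{\ell^3}\,\D(s\tau_2)=xY .
\]

\medskip
\emph{The terms with $m\neq0$.} Here $F=0$ and
\begin{equation}\label{input}
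L=\frac E{m^2\ell},\qquad\tz_a=\frac{2\pi q_axE}{m\ell},\qquad u=\frac{\I(x^2+s)E}{m\ell^2},\qquad w=\frac{\I(2x-x^3)E}{m^2\ell}.
\end{equation}
The mirror map has no such terms with $q=0$, but we may add them. Indeed, for $q=0$ we have $\tz_a=0$, while $u$, $\D u$ and $\D w$ are $O(|m|^{-1}\ell^{-2})$ and odd under $(m,p)\mapsto(-m,-p)$. So they sum to zero.

Put $\delta=\D\log\ell$ and $B=2\pi\ell\,q\cdot\D b$. From \eqref{modes} we get $m\tau_2=\ell y$, $\ \D E=-E(\D s+\I\D\beta)$ and
\[
m\,\D\tau=\lambda(\delta+\I\D\alpha),\qquad2\pi m\,q\cdot\varpi=e^{\I\alpha}B-\D\beta,\qquad2\pi\ell\,q\cdot\D t=\D s-s\delta .
\]
With $\Pi=\tau_2E/(m\ell^2)=yL$ and $C=x\,\D\beta-B$, the expressions \eqref{blocks} become
\begin{equation}\label{blocks2}
\begin{gathered}
\phi/\Pi=(1+s)y,\qquad Y/\Pi=\I y\,\D s+\I s(x\,\D\alpha-y\delta),\\
X/\Pi=(2+s)(x\delta+y\,\D\alpha)+\I C .
\end{gathered}
\end{equation}
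On the other hand, $\partial_{\tau_1}\ell=mx$ and $\partial_{\tau_2}\ell=my$. So \eqref{input} gives $-\tau_2\partial_{\tau_2}L=\phi$ and
\begin{align*}
L_a&=\frac{2\pi\I q_aE}{m\ell},& u-t^aL_a&=\frac{\I x^2E}{m\ell^2},\\
\D^cL&=L\big(B-\I x(\D s-s\delta)\big),&\partial_{\tau_1}L+t^a\tz_a&=-\frac{xE}{m\ell^2}.
\end{align*}
Insert these in \eqref{lin}, in the order in which the terms stand there, and use $x^2+y^2=1$:
\begin{align*}
\vartheta_1/\Pi&=-2\I xy\,\D\alpha-\I x^2(2\delta+\D s+\I\D\beta)-xB+\I(\D s-s\delta)\\
&=-2\I xy\,\D\alpha-\I(2x^2+s)\delta+\I y^2\D s+xC,\\[3pt]
\vartheta_2/\Pi&=y\,\D\alpha+x(2\delta+\D s+\I\D\beta)-\I B-x(\D s-s\delta)\\
&=y\,\D\alpha+(2+s)x\delta+\I C,\\[3pt]
y\vartheta_3/\Pi&=\I(2-3x^2)y\,\D\alpha+\I(2x-x^3)(\delta+\D s+\I\D\beta)-\I(x^2+s)(x\delta-y\,\D\alpha)\\
&\qquad-x(xB-\D\beta)+B-\I x(\D s-s\delta)\\
&=y\big(\I(2y^2+s)\D\alpha+\I xy(2\delta+\D s)-yC\big).
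\end{align*}
As $y\neq0$, comparison with \eqref{blocks2} gives \eqref{claim}.
\end{proof}

\subsection{S-duality}

\begin{theorem}\label{Sthm}
Let $c_\ell=\frac\chi{192\pi}$ and $A\in\SL(2,\Z)$. Then $A^*g=g$ on $\tN\cap A^{-1}\tN$. If $\chi$, $c_\ell$ and all $n_q$ vanish, this holds for every $A\in\SL(2,\R)$.
\end{theorem}

\begin{proof}
We check \eqref{law} with $J=A_{21}\tau+A_{22}$. The constant in \eqref{mainformula} vanishes. By \eqref{action}, $A^*$ fixes $\D c_a$ and $\nu_a$. It divides $\tau b-c$, $\ \varpi$ and $\D\psi+\tau\D c_0$ by $J$, and hence also $\Xi$. Moreover
\[
A^*\tau_2=\frac{\tau_2}{|J|^2},\qquad A^*t=|J|\,t,\qquad A^*\D\tau=\frac{\D\tau}{J^2},\qquad A^*\frac{\D\tau_1}{2\tau_2}=\frac{\D\tau_1}{2\tau_2}+\D\arg J .
\]
So the classical terms of \eqref{mainformula} satisfy \eqref{law}.

Denote by a prime the quantities attached to $q$ and $(m',p')=(m,p)A$. Then $A^*\lambda=\lambda'/J$ and $A^*\beta=\beta'$. Thus $A^*$ takes each of
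\[
s,\qquad E,\qquad\tau_2/\ell^2,\qquad\D\tau/\lambda^2,\qquad\varpi/\lambda
\]
to its primed version, while $A^*(\tau_2/\ell)=|J|^{-1}\tau_2/\ell'$. By \eqref{blocks},
\[
A^*(\phi,X,Y)=|J|^{-1}(\phi',X',Y'),\qquad A^*\alpha=\alpha'-\arg J .
\]
Since $A\in\SL(2,\Z)$ permutes $\Z^2-\{0\}$, the sums in \eqref{mainformula} also satisfy \eqref{law}. If $\chi$ and all $n_q$ vanish, the sums are absent and $A$ may be real. Corollary \ref{criterion} now applies.
\end{proof}

\section{Universal isometries and the proof of the main theorem}\label{universal}

The Heisenberg group fixes the $Z^i$ and acts on the other type IIA coordinates by
\begin{equation}\label{heis}
(\zeta^i,\tz_i,\sigma)\mapsto(\zeta^i+\eta^i,\ \tz_i+\widetilde\eta_i,\ \sigma+\kappa+\eta^i\tz_i-\widetilde\eta_i\zeta^i).
\end{equation}
A vector $v\in\R^n$ fixes $Z^0$ and $\sigma$, sends $z$ to $z+v$, and acts on $(\zeta^i,\tz_i)$ by the linear map
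\begin{equation}\label{Qv}
Q_v:\quad
\begin{aligned}
\zeta^0&\mapsto\zeta^0,&\tz_0&\mapsto\tz_0-v^a\tz_a+\tfrac12k(v,v,\zeta)+\tfrac16k(v,v,v)\zeta^0,\\
\zeta^a&\mapsto\zeta^a+v^a\zeta^0,\quad&\tz_a&\mapsto\tz_a-k_{abc}v^b\zeta^c-\tfrac12k_{abc}v^bv^c\zeta^0 .
\end{aligned}
\end{equation}
This map is symplectic, being the time-one flow of the Hamiltonian $\zeta^0v^a\tz_a+\frac12k(v,\zeta,\zeta)$. With $v$ acting on $(\eta^i,\widetilde\eta_i)$ by $Q_v$, we obtain the groups
\[
G_0=\R^n\ltimes H_{2n+2},\qquad G_D=\Z^n\ltimes H_{2n+2,D}.
\]
To treat both cases at once, let $G=G_0$ if $n_q=0$ for all $q\in\Lambda^+$, and $G=G_D$ otherwise. Let $T_0$ be the map \eqref{heis} with $\eta^0=1$ and all other parameters zero.

\begin{proposition}\label{shifts}
For every $c_\ell$, the map $T_0$ and the group $G$ preserve $f$, $\theta_\mu$, $\tN$ and $g$.
\end{proposition}

\begin{proof}
The translations of $z$ that occur leave $F^{\mathrm{ws}}$ unchanged. Differentiating \eqref{data} then shows that they transform $(Z^i,Z_i)$ by $Q_v$. Consequently $r^2$, $\ Z^i\D\tz_i-Z_i\D\zeta^i$ and $\D\sigma+\tz_i\D\zeta^i-\zeta^i\D\tz_i$ are invariant under $T_0$ and $G$. So is $M$, because $-\Im\mathfrak F_{ij}$ is the complex Hessian of $r^2$.

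The function $L$ is periodic in the $\zeta^i$, and $v\in\Z^n$ permutes its summands by $q_0\mapsto q_0+q\cdot v$. If $G=G_0$, then $L$ depends only on $Z^0$ and $\zeta^0$. In both cases $L$ is invariant. As $Z^i$ and $\D\zeta^i$ undergo the same linear map, $Z^i\D L_i$ and $L_{ij}\D Z^i\D\overline Z^j$ are invariant too. By Lemma \ref{potential}, the maps preserve $N$, $f$, $\theta_\mu$ and $\omega_\mu$, hence also $g_N=\omega_1\omega_2^{-1}\omega_3$. Since they preserve $V$ and $Z^0$, they preserve $\tN$ and $g$.
\end{proof}

\begin{lemma}\label{normal}
Let $T_0$ and $G_0$ act on $\mathcal N$ through the classical mirror map.
\begin{itemize}
\item We have $T_0=T$. The actions of $T_0$ and $G$ agree with those defined through the quantum corrected mirror map.
\item $\SL(2,\R)$ normalizes $G_0$ and meets it trivially, and $\SL(2,\Z)$ normalizes $G_D$.
\end{itemize}
\end{lemma}

\begin{proof}
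Regard $(\tz_a,u,w)$ as fibre coordinates over the base with coordinates $(\tau,b,t,c)$. By \eqref{heis} and \eqref{Qv}, an element of $G_0$ covers the map $(b,c)\mapsto(b+v,c-\eta)$, and changes the fibre coordinates by adding functions on the base. The map $T_0$ covers $(\tau,c)\mapsto(\tau+1,c+b)$ and fixes the fibre coordinates. By the classical expressions for $\tz_a,u,w$ in Section \ref{proofsec}, so does $T$.

The two mirror maps differ by the fibre translation \eqref{mirrorinst}, which vanishes if $G=G_0$. These series are periodic in $b$ and $c$, and $T$ only relabels them by $p\mapsto p+m$. So the translation commutes with $T_0$ and $G$, which proves the first point.

The group $G_0$ fixes $t$. Both $G_0$ and $\SL(2,\R)$ act on the other coordinates independently of $t$, so we may work on the connected manifold $\{\tau_2>0\}\times\R^{3n+2}$. By Proposition \ref{shifts} with $\chi=n_q=0$, the group $G_0$ preserves the classical terms of \eqref{mainformula} for all $t$. Hence it preserves $\tau$ and the coframe formed by the real and imaginary parts of
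\[
\D\tau,\qquad\D b^a,\qquad\D c^a,\qquad\D c_a+\tfrac12\nu_a,\qquad\Xi .
\]
It is transitive on each level set of $\tau$, and a diffeomorphism of a connected manifold that preserves a coframe is determined by its value at one point. So $G_0$ is the group of \emph{all} diffeomorphisms that preserve $\tau$ and this coframe. An element $A\in\SL(2,\R)$ takes $\tau$ to a function of $\tau$, and transforms the coframe by a matrix that depends only on $\tau$. It therefore normalizes $G_0$. It fixes all $\D b^a$ and $\D c^a$ only if $A=1$. Finally, $G_D$ consists of the elements of $G_0$ that translate $(c,b)$ by a vector of $\Z^{2n}$, and conjugation by $\SL(2,\Z)$ respects this condition.
\end{proof}

\begin{lemma}\label{fixed}
The set $\tN$ contains a fixed point of $S$ at which $g$ is positive definite.
\end{lemma}

\begin{proof}
Choose $t_0\in U$. For $\varrho>0$, the point with $\tau=\I$, $t=\varrho t_0$ and all other type IIB coordinates zero is fixed by $S$. It has $Z=(1,\I t)$. Let $\varrho\to\infty$. In $L$, in $(Z^0)^2F^{\mathrm{ws}}$ and in their derivatives, the terms with $q=0$ do not depend on $\varrho$, and the others decay exponentially, uniformly in $\zeta^i$. So $-\Im\mathfrak F_{ij}$ and $\mathcal T_{ij}$ are both of the form
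\[
\begin{pmatrix}-2h(t)&0\\0&\partial^2h(t)\end{pmatrix}+O(1).
\]
The first summand has signature $(1,n)$, and its eigenvalues grow at least linearly in modulus. Hence for large $\varrho$ both matrices have signature $(1,n)$, and $\mathcal T^{ij}$ is bounded. By Lemma \ref{potential} and \eqref{gN},
\[
\big(r^2,\ f,\ g_N(V,V),\ f_3\big)=(4,\ 8\pi,\ 32\pi,\ -8\pi)\,h(t_0)\varrho^3+O(\varrho^2).
\]
Since $h(t_0)>0$, the claim follows from Theorem \ref{construction}.
\end{proof}

\begin{theorem}\label{main}
Let $(\tN,g)$ be an instanton corrected q-map space. Let $G=\R^n\ltimes H_{2n+2}$ if $n_q=0$ for all $q\in\Lambda^+$, and $G=\Z^n\ltimes H_{2n+2,D}$ otherwise.
\begin{itemize}
\item For every $c_\ell$, the group $\langle T\rangle\ltimes G$ acts isometrically on $\tN$.
\item Let $c_\ell=\frac\chi{192\pi}$. Then $\langle S\rangle\ltimes G$ acts isometrically on a non-empty open set $\tN_S\subset\tN$ on which $g$ is positive definite. The group $\SL(2,\Z)$ acts isometrically on each open subset of $\tN$ that it preserves. If it preserves $\tN$, then $\SL(2,\Z)\ltimes G$ acts isometrically on $\tN$.
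\item If $\chi$, $c_\ell$ and all $n_q$ vanish, then the connected group $(\R_{>0}\times\SL(2,\R))\ltimes G$, of dimension $3n+6$, acts isometrically on $\tN$. It contains the dilations $(Z^i,\zeta^i,\tz_i,\sigma)\mapsto(\varrho Z^i,\varrho\zeta^i,\varrho\tz_i,\varrho^2\sigma)$, $\varrho>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The first point follows from Proposition \ref{shifts} and Lemma \ref{normal}.

For the second point, let $\tN_+\subset\tN$ be the open set where $g$ is positive definite, and put $\tN_S=\bigcap_{j=0}^3S^j\tN_+$. This set is open, $S$-invariant, and non-empty by Lemma \ref{fixed}. It is $G$-invariant because $G$ preserves $\tN_+$ and $S$ normalizes $G$. All the assertions now follow from Theorem \ref{Sthm}, Proposition \ref{shifts} and Lemma \ref{normal}.

In the third case, the error terms in the proof of Lemma \ref{fixed} vanish. Together with the invariance under $\R^n$ and $\C^\times$, this shows that \eqref{cask} holds for all $t\in U$. Moreover $L=0$ and $f=-f_3=2\pi r^2$, so $\tN=\mathcal N$. By Theorem \ref{Sthm}, $\SL(2,\R)$ acts isometrically. For $\epsilon>0$, the map
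\[
(\tau,b^a,t^a,c^a,c_a,c_0,\psi)\mapsto(\tau,\epsilon b^a,\epsilon t^a,\epsilon c^a,\epsilon^2c_a,\epsilon^3c_0,\epsilon^3\psi)
\]
multiplies \eqref{mainformula} by $\epsilon^3$, so it is an isometry by Corollary \ref{criterion}. It commutes with $\SL(2,\R)$. It normalizes $G$, because it rescales the coframe in Lemma \ref{normal} by constants. For $\epsilon\neq1$ it does not lie in $\SL(2,\R)\ltimes G$, which preserves $\sqrt{\tau_2}\,t$. Its composition with $\operatorname{diag}(\epsilon,\epsilon^{-1})\in\SL(2,\R)$ is the dilation with $\varrho=\epsilon^2$.
\end{proof}

\begin{remark}
Let $c_\ell=\frac\chi{192\pi}$. By Theorem \ref{Sthm}, the metrics $A_*g$ on the sets $A\tN$, for $A\in\SL(2,\Z)$, agree on overlaps. So $g$ always extends to a pseudo-QK metric on $\SL(2,\Z)\cdot\tN\subset\mathcal N$, and the whole group $\SL(2,\Z)\ltimes G$ acts isometrically on this extension. We make no claim that $\tN$ itself is invariant.
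\end{remark}

\end{document}
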